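\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{convt}[thm]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\braid}{\textsc{Braid}}
\newcommand{\fix}{\textsc{Fix}}
\newcommand{\move}{\textsc{Move}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\pre}{\preccurlyeq}
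\newcommand{\Hur}{\mathcal{H}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Ring}{\mathcal{O}}

\begin{document}

\title{Rigid Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F36; Secondary 20F65, 20F10.}
\keywords{Braid groups, Artin groups, Garside groups, rigid conjugates}

\begin{abstract}
A rigid element $x$ of a Garside group has finitely many rigid
conjugates. Calvez, Garnier, Gonz\'alez-Meneses and Wiest conjectured
that the number of rigid conjugates of $x^m$ is a periodic function of
$m$, with a period bounded in terms of the Garside structure alone. We
prove this for every Artin group of spherical type with its classical
structure and for every braid group with its dual structure. We also
show that it fails for Garside groups in general, where the number of
rigid conjugates of $x^m$ need not even be bounded. The
product decomposition of the complex of boundary braids
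yields examples whose periods grow faster than any polynomial in the
number of strands.
\end{abstract}

\maketitle

\noindent
The conjugacy problem in a Garside group is solved by attaching to each
element a finite set of preferred conjugates. This set is easiest to
describe when the element $x$ is \emph{rigid}, which roughly means that
its normal form remains normal when read cyclically. One then takes the
set $\SC(x)$ of all rigid conjugates of $x$, which is the set of sliding
circuits of Gebhardt and Gonz\'alez-Meneses \cite{ggm10}. Powers enter
the picture at once, since a pseudo-Anosov braid may have to be raised to
a power before it has a rigid conjugate \cite{bggm07}.

A power of $x$ can have more rigid conjugates than $x$ does. Calvez,
Garnier, Gonz\'alez-Meneses and Wiest \cite{cggw25} studied the sequence
\[
\card{\SC(x)},\ \card{\SC(x^2)},\ \card{\SC(x^3)},\ \ldots
\]
and proposed, on computational evidence, that it is always bounded, that
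it is in fact periodic, and that its period is bounded in terms of the
group and its Garside structure. We call this the \emph{uniformity
conjecture}. They proved it for the circular Garside groups, which
include the Artin groups on two generators, and for the dual structure on
the $4$-strand braid group. We know of no further cases in the
literature. Our first result covers all braid groups and all Artin groups
of spherical type (see Section~\ref{sec:exponent}).

\begin{introtheorem}\label{inthm:uniform}
Let $G$ be an Artin group of spherical type with its classical Garside
structure, or a braid group with its dual Garside structure. There is an
integer $Q\ge1$ such that for every rigid $x\in G$ and every $m\ge1$ the
map
\[
\SC(x^d)\to\SC(x^m),\quad z\mapsto z^{m/d},\qquad d=\gcd(m,Q),
\]
is a bijection. In particular, the sequence $\card{\SC(x^m)}$ is periodic
and its least period divides $Q$.
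\end{introtheorem}
\noindent
The constant $Q$ is explicit. Some hypothesis on the group is needed,
because already the weakest form of the conjecture is false in general
(see Section~\ref{sec:trees}).

\begin{introtheorem}\label{inthm:false}
There is a Garside group with $48$ simple elements that contains a rigid
element $x$ with $\card{\SC(x^{4\cdot3^h})}\ge h+2$ for every $h\ge0$.
\end{introtheorem}
\noindent
The third result shows that the periods in braid groups can be large (see
Section~\ref{sec:columns}).

\begin{introtheorem}\label{inthm:periods}
Give $\braid_n$ its dual Garside structure.
\begin{enumerate}
\item If $n=dk$ with $d,k\ge2$, then there is a rigid braid $x$ with
\[
\card{\SC(x^m)}=\binom{kc}{c},\qquad c=\gcd(m,d).
\]
The least period of this sequence is $d$.
\item If $d_1,\ldots,d_r\ge2$ and $2(d_1+\cdots+d_r)\le n$, then there is
a rigid braid $x$ for which every period of $\card{\SC(x^m)}$ is a
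multiple of $\lcm(d_1,\ldots,d_r)$.
\end{enumerate}
Consequently the largest period that occurs in $\braid_n$ grows faster
than any polynomial in $n$.
\end{introtheorem}
\noindent
The idea behind Theorem~\ref{inthm:periods} comes from the work of Dougherty, McCammond and Witzel
on boundary braids \cite{dmw}. They show that the braids in which some
strands stay in the boundary of the disk span a metric product, and that
one factor of this product is a column, $\R$ times a simplex. We observe
that the lines running along a column are normal forms, and that a braid
which translates one of them may rotate the simplex. New rigid conjugates
appear at the powers that fix more of the simplex. This gives
Theorem~\ref{inthm:periods}. For
Theorem~\ref{inthm:false} we build a product whose cross-section contains
a tree, on which $x$ has arbitrarily long finite orbits. For
Theorem~\ref{inthm:uniform} we show that a suitable linear representation
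over power series in characteristic zero forbids long finite orbits.

The other ingredients have the following origins. The representations are
those of Lawrence, Krammer and Bigelow and their generalizations. That
they detect the Garside structure goes back to Krammer \cite{krammer02}
in the classical case, and is due to Ito and Wiest \cite{itowiest15} in
the dual case. The group in Theorem~\ref{inthm:false} is a variant of the
quaternion lattices of Mozes \cite{mozes95}, and the behavior we exploit
is that of Wise's anti-tori \cite{wise07,rattaggi05}. Haettel and Huang
have used buildings as a source of Garside structures
\cite{haettelhuang24}. How $\card{\SC(x)}$ depends on the length of $x$
is a separate question, for which we refer to \cite{schleimerwiest}.

There are three parts. Sections~\ref{sec:garside} and~\ref{sec:axes}
recall Garside groups and describe rigid elements by their axes.
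Sections~\ref{sec:columns} and~\ref{sec:trees} treat the two product
constructions. Sections~\ref{sec:matrices} through~\ref{sec:exponent}
contain the proof of the conjecture for Artin groups.

\part{Rigid Elements}

This part fixes notation and collects elementary facts about powers of
rigid elements. We claim no novelty for them; compare
\cite{bggm07,cggw25}.

\section{Garside Groups}\label{sec:garside}

We use the definitions of \cite[Section~1]{bggm07}.

\begin{defn}[Garside structures]\label{def:garside}
Let $G$ be a group with a left-invariant lattice order $\pre$, and let
$G^+=\{g\mid 1\pre g\}$ be the monoid of \emph{positive} elements. A
\emph{Garside structure} consists of such an order and an element
$\Delta\in G^+$ satisfying three conditions.
\begin{enumerate}
\item The interval $[1,\Delta]$ is finite and generates $G$.
\item The automorphism $\tau(g)=\Delta^{-1}g\Delta$ preserves $G^+$.
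\item For each $g\in G^+$, the strictly increasing chains from $1$ to $g$
have bounded length.
\end{enumerate}
The elements of $[1,\Delta]$ are \emph{simple}, and those other than $1$
and $\Delta$ are \emph{proper}. The minimal non-trivial positive elements
are \emph{atoms}. Some positive power of $\Delta$ is central.
\end{defn}

\begin{defn}[Normal forms]
A pair $(s,s')$ of simple elements is \emph{left-weighted} if
$ss'\wedge\Delta=s$. Equivalently, there is no atom $a\pre s'$ for which
$sa$ is simple. Every $x\in G$ has a unique \emph{normal form}
$x=\Delta^px_1\cdots x_L$ in which the factors $x_i$ are proper simple
elements and consecutive factors are left-weighted. We write $\inf(x)=p$
and $\sup(x)=p+L$, and we call $L$ the \emph{length} of $x$. The normal
form satisfies $\Delta^px_1\cdots x_i=x\wedge\Delta^{p+i}$. Moreover,
$\inf(x)$ is the largest and $\sup(x)$ is the smallest exponent with
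$\Delta^{\inf(x)}\pre x\pre\Delta^{\sup(x)}$.
\end{defn}

\begin{defn}[Rigid elements]
The element $x=\Delta^px_1\cdots x_L$ is \emph{rigid} if $L\ge1$ and the
pair $(x_L,\tau^{-p}(x_1))$ is left-weighted. For rigid $x$ we denote the
set of rigid conjugates of $x$ by $\SC(x)$. Multiplication by a central
power of $\Delta$ does not affect rigidity.
\end{defn}

\begin{exmp}[Classical and dual structures]
In the \emph{classical} structure on an Artin group of spherical type,
$G^+$ is generated by the standard generators $\sigma_s$ and $\Delta$ is
their join. Here $\Delta^2$ is central. The \emph{dual} structure on
$\braid_n$ is that of Birman, Ko and Lee \cite{bkl98}. Its simple
elements are indexed by noncrossing partitions, and the $n$-th power of
its Garside element $\delta$ is central. We recall it in
Section~\ref{sec:columns}.
\end{exmp}

\section{Axes}\label{sec:axes}

Rigidity has a convenient description in terms of bi-infinite normal
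forms.

\begin{defn}[Normal lines]
A \emph{normal line} is a sequence $(g_i)_{i\in\Z}$ in $G$ whose
\emph{steps} $s_i=g_{i-1}^{-1}g_i$ are proper simple elements and for
which every pair $(s_i,s_{i+1})$ is left-weighted. An element $x$
\emph{translates} the line with \emph{shift} $(L,p)$ if
$xg_i=g_{i+L}\Delta^p$ for all $i$. The elements translating a given line
form a group, and shifts add under multiplication.
\end{defn}
\noindent
Any product $s_{a+1}\cdots s_b$ of consecutive steps is a normal form.
Hence every normal line satisfies
\begin{equation}\label{eq:meet}
g_i=g_b\wedge g_a\Delta^{i-a}\qquad\text{for } a\le i\le b.
\end{equation}

\begin{lem}[Axes]\label{lem:axes}
An element $x$ is rigid if and only if it translates a normal line with
$g_0=1$ and with a shift $(L,p)$ where $L>0$. In this case $L$ is the
length of $x$, $p=\inf(x)$, and the line is unique. More generally,
$w^{-1}xw$ is rigid if and only if the same condition holds with $g_0=w$.
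\end{lem}
\begin{proof}
Suppose that $x$ translates such a line. Then
\[
x=g_L\Delta^p=\Delta^p\tau^p(s_1)\cdots\tau^p(s_L)
\quad\text{and}\quad s_{i+L}=\tau^{-p}(s_i).
\]
The first expression is the normal form of $x$, so $x$ determines $L$,
$p$ and all of the steps. Applying $\tau^p$ to the left-weighted pair
$(s_L,s_{L+1})$ shows that $x$ is rigid. Conversely, if
$x=\Delta^px_1\cdots x_L$ is rigid, set $s_i=\tau^{-p}(x_i)$ for
$1\le i\le L$ and extend by $s_{i+L}=\tau^{-p}(s_i)$. These are the steps
of the required line. For the last claim, multiply the line on the left
by $w$.
\end{proof}
\noindent
We call the line through $1$ the \emph{axis} of the rigid element $x$.

\begin{lem}[Powers]\label{lem:powers}
Let $m\ge1$.
\begin{enumerate}
\item If $x$ is rigid, then $x^m$ is rigid with the same axis, and its
infimum and supremum are $m$ times those of $x$.\label{item:power}
\item Conjugate rigid elements have the same infimum and
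supremum.\label{item:conj}
\item If $x$ is rigid, then $z\mapsto z^m$ is an injection
$\SC(x)\to\SC(x^m)$.\label{item:inj}
\item If $y^a$ and $y^b$ are rigid, where $a,b\ge1$, then so is
$y^{\gcd(a,b)}$.\label{item:gcd}
\end{enumerate}
\end{lem}
\begin{proof}
The first statement holds because shifts add. Conjugation by a fixed
element changes the infimum and supremum of $x^m$ by amounts bounded
independently of $m$, so the second follows from the first. For the
third, $z^m$ determines the axis and the shift of a rigid element $z$,
and $z=g_L\Delta^p$. For the fourth, both $y^a$ and $y^b$ translate the
axis of $y^{ab}$. Hence so does $y^{\gcd(a,b)}$, and its shift is a
positive multiple of the shift of $y^{ab}$.
\end{proof}

\begin{rem}[Cross-sections]\label{rem:cross}
By Lemma~\ref{lem:axes}, the rigid conjugates of $x^m$ come from the
normal lines that $x^m$ translates. Suppose that a family of parallel
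normal lines fills out a product $Y\times\R$ which is preserved by $x$.
Then $x$ acts on the cross-section $Y$, and the points of $Y$ of period
$m$ supply rigid conjugates of $x^m$.
\end{rem}

\part{Products}

We now work out two instances of Remark~\ref{rem:cross}. The
cross-section is a simplex in the first and contains a tree in the
second.

\section{Columns}\label{sec:columns}

In this section $\braid_n$ carries its dual structure, with the
conventions of \cite[Sections~2 and~3]{dmw}.

\begin{defn}[Dual simple braids]
The strands begin at the vertices $p_a$, $a\in\Z/n\Z$, of a regular
$n$-gon, numbered counter-clockwise. Products are read from left to
right. For $A\subseteq\Z/n\Z$, the braid $\delta_A$ moves each vertex
indexed by $A$ to the next one around the convex hull of these vertices.
The Garside element is $\delta=\delta_{\Z/n\Z}$, and
$\tau(\delta_A)=\delta_{A+1}$. The simple elements are the products of
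the $\delta_A$ over the blocks $A$ of a noncrossing partition, ordered by
refinement, and the atoms are the $\delta_A$ with $\card{A}=2$. If a
product of two simple elements is simple, then its partition is the join
of their partitions. The exponent sum of $\delta_A$ is $\card{A}-1$.
\end{defn}

\begin{convt}[Complements]
Throughout this section $B$ is a non-empty subset of $\Z/n\Z$ whose
complement $A$ has at least two elements. The same convention relates
$B'$ and $A'$.
\end{convt}
\noindent
A braid whose strands starting in $B$ can be kept in the boundary of the
polygon factors uniquely as $\fix^B(\beta)\move^B(\beta)$. The first
factor holds these strands still. The second is determined by their
\emph{wrapping numbers}, which count the boundary edges they traverse.
The second factors are the vertices of a column on which the wrapping
numbers are coordinates \cite[Section~13]{dmw}. We use two instances of
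this factorization, both of which are relations among dual simple braids.
The first is
\begin{equation}\label{eq:delta}
\delta=\delta_A\,\mu_B,\qquad \mu_B=\move^B(\delta),
\end{equation}
where the blocks of $\mu_B$ are the cyclic intervals $(a',a]$ between
consecutive elements $a'$ and $a$ of $A$. The second advances a single
boundary strand. If $b\in B$ and $b+1\in A$, then
\begin{equation}\label{eq:step}
\delta_A\,\delta_{\{b,b+1\}}=\delta_{A\cup\{b\}}
=\delta_{\{b,b+1\}}\,\delta_{A'},\qquad A'=(A\cup\{b\})-\{b+1\}.
\end{equation}

\begin{defn}[Column lines]
For $i\in\Z$ let $g_i^B=\delta_A^{-i}\delta^i$. This is the vertex of the
column at which all wrapping numbers equal $i$.
\end{defn}

\begin{lem}[Column lines are normal]\label{lem:column-line}
The sequence $(g_i^B)$ is a normal line with steps $s_{i+1}=\mu_{B+i}$.
If $j\ge1$ and $B+j=B$, then $g_j^B$ translates this line with shift
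$(j,0)$. In particular $g^B_j$ is rigid and $(g_j^B)^m=g_{jm}^B$.
\end{lem}
\begin{proof}
We have $(g_i^B)^{-1}g_{i+1}^B=\tau^i(\mu_B)=\mu_{B+i}$, which is proper
by our convention. Each block of $\mu_B$ contains exactly one element of
$A$, so $\mu_B\wedge\delta_A=1$. Since $\delta=\mu_B\delta_{A+1}$, it
follows that
\[
\mu_B\mu_{B+1}\wedge\delta=\mu_B(\mu_{B+1}\wedge\delta_{A+1})=\mu_B.
\]
Thus consecutive steps are left-weighted. If $B+j=B$, then $\delta^j$
commutes with $\delta_A$, and so $g_j^Bg_i^B=g_{i+j}^B$.
\end{proof}
\noindent
Moving across the column produces conjugates.

\begin{lem}[Crossing the column]\label{lem:crossing}
If $B$ and $B'$ have the same size and both are invariant under addition
of $j$, then $g_j^B$ and $g_j^{B'}$ are conjugate.
\end{lem}
\begin{proof}
Let $h=\gcd(n,j)$. The sets $B$ and $B'$ are the preimages of two subsets
of $\Z/h\Z$ of equal size. One of these can be turned into the other by
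repeatedly advancing a point to a vacant position next to it. We may
therefore assume that $B'$ is obtained from $B$ by replacing $b+h\Z$ with
$b+1+h\Z$, where $b\in B$ and $b+1\in A$. Let $\mu$ be the product of the
commuting atoms $\delta_{\{b',b'+1\}}$ with $b'\equiv b$ modulo $h$. Then
$\mu$ commutes with $\delta^h$, and $\mu^{-1}\delta_A\mu=\delta_{A'}$ by
repeated use of \eqref{eq:step}. Hence $\mu^{-1}g_j^B\mu=g_j^{B'}$.
\end{proof}
\noindent
The next lemma will show that there are no other rigid conjugates.

\begin{lem}[Stationary strands]\label{lem:stationary}
Let $M$ be a positive multiple of $\card{A}$. If $u$ is conjugate to
$\delta_A^M$ and $1\pre u\pre\delta^M$, then $u=\delta_{A'}^M$ for some
set $A'$ of the same size as $A$.
\end{lem}
\begin{proof}
Define the \emph{winding} of a strand $f$ to be the sum, over all other
strands $f'$, of the change in $\arg(f-f')$. It is independent of the
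representative of the braid and additive under concatenation. In a pure
braid it is $2\pi$ times a sum of linking numbers, so conjugating a pure
braid only permutes the windings of its strands.

Consider an atom $\delta_{\{a,a+h\}}$ with $0<h<n$. A strand that does
not move has winding zero, since the contributions of the two moving
strands cancel. The strand from $p_a$ to $p_{a+h}$ receives $\pi$ from
its partner. By the inscribed angle theorem it receives $\pi h/n$ from
each of the $n-h-1$ vertices on one side of the chord, and $-\pi(n-h)/n$
from each of the $h-1$ vertices on the other. The total is
$2\pi(n-h)/n>0$. The same applies to the partner, with $n-h$ in place of
$h$. Thus in a product of atoms a strand has winding zero if and only if
none of the atoms moves it.

The pure braid $\delta_A^M$ has $\card{B}$ strands of winding zero, and
so does $u$. Let $B'$ be the set of their starting positions in $u$.
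Write $u$ as a product of $M$ simple elements. In each of them every
element of $B'$ is a singleton block, so each has exponent sum at most
$\card{A'}-1$, with equality only for $\delta_{A'}$. Since $u$ has
exponent sum $M(\card{A'}-1)$, all $M$ factors equal $\delta_{A'}$.
\end{proof}

\begin{prop}[Rigid conjugates in a column]\label{prop:column}
Let $j\ge1$ and suppose that $B+j=B$. Then $B'\mapsto g_j^{B'}$ is a
bijection from the set of all $B'$ with $\card{B'}=\card{B}$ and
$B'+j=B'$ onto $\SC(g_j^B)$.
\end{prop}
\begin{proof}
The map takes values in $\SC(g_j^B)$ by Lemmas~\ref{lem:column-line}
and~\ref{lem:crossing}. It is injective because the first factor
$\mu_{B'}$ of the normal form determines $B'$.

Let $z\in\SC(g_j^B)$. By Lemma~\ref{lem:powers} it has infimum $0$ and
length $j$. Put $r=n\card{A}$ and $M=jr$, so that $\delta^M$ is central.
The braid $u=\delta^Mz^{-r}$ is conjugate to $\delta_A^M$ and satisfies
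$1\pre u\pre\delta^M$. By Lemma~\ref{lem:stationary} we have
$z^r=g_M^{B'}$ for some $B'$ of the same size as $B$. The axis of $z$ is
therefore $(g_i^{B'})$, and $z=g_j^{B'}$. Its steps satisfy
$s_{j+1}=s_1$, which says that $B'+j=B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inthm:periods}]
For the first statement, let $B$ consist of the multiples of $k$ and let
$x=g_k^B$, so that $x^m=g^B_{km}$. Since $\gcd(n,km)=kc$, the subsets of
size $d$ that are invariant under addition of $km$ correspond to the
subsets of size $c$ in $\Z/kc\Z$. Proposition~\ref{prop:column} gives the
formula. The binomial coefficient is largest exactly when $d$ divides
$m$, so the least period is $d$.

For the second statement, choose disjoint intervals $C_1,\ldots,C_r$ in
$\Z/n\Z$ with $\card{C_i}=2d_i$. The braids supported on these intervals
form a direct product of the groups $\braid_{2d_i}$. We claim that a
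product of normal lines, one in each factor, is a normal line in
$\braid_n$. Its steps are clearly proper. Let $s$ and $s'$ be consecutive
steps and suppose that $sa$ is simple for some atom $a\pre s'$. Then $a$
is supported on one interval $C_i$. The partition of $sa$ is the join of
those of $s$ and $a$, so each of its non-singleton blocks lies in one of
the intervals. Looking at the $i$-th factor contradicts the normality of
the $i$-th line. This proves the claim.

In the $i$-th factor let $B_i$ consist of every second vertex and let
$B_i'$ consist of $d_i$ consecutive vertices. By the claim,
$x=\prod_i g_2^{B_i}$ is rigid with infimum $0$ and length $2$. Let $m$
be a period of the sequence of cardinalities, let
$D=\lcm(d_1,\ldots,d_r)$, and put $z=\prod_i g_{2mD}^{B_i'}$. Then
$z\in\SC(x^{mD})$ by the claim and Lemma~\ref{lem:crossing}. No
non-trivial rotation of $C_i$ preserves $B_i'$, so the sequence of steps
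of the axis of $z$ has least period $2D$. On the other hand, the
injection $\SC(x^m)\to\SC(x^{mD})$ is a map between finite sets of equal
size. Hence $z$ is a power of a rigid braid with shift $(2m,0)$, and the
steps have period $2m$. Therefore $D$ divides $m$.

Finally, the largest available value of $D$ is the largest order of a
permutation of $\nu=\lfloor n/2\rfloor$ letters. By Landau's theorem
\cite{landau03}, its logarithm is asymptotic to $\sqrt{\nu\log\nu}$. The
sequences in question are periodic by Theorem~\ref{inthm:uniform}, whose
proof does not use this section.
\end{proof}

\section{Trees}\label{sec:trees}

A simplex has only finitely many symmetries. To disprove the conjecture
we construct a Garside group which, as an ordered set, is a product of
two factors, each of them a tree times a line.

\begin{defn}[Hurwitz quaternions]
Let $\Hur$ be the order spanned over $\Z$ by $\mathbf{i}$, $\mathbf{j}$,
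$\mathbf{k}$ and $\frac12(1+\mathbf{i}+\mathbf{j}+\mathbf{k})$ in the
rational Hamilton quaternions. We use three classical facts, for which
see \cite{voight21}. Every right ideal of $\Hur$ is principal. Reduction
modulo $2$ is a bijection from $\Hur^\times/\{\pm1\}$ onto
$(\Hur/2\Hur)^\times$. For each odd prime $p$ there is an isomorphism
$\Hur\otimes\Z_p\cong M_2(\Z_p)$, which we fix.
\end{defn}

\begin{defn}[The group]
Let $R=\Hur[1/15]$ and let
\[
G=\{g\in R^\times\mid g\equiv1 \bmod 2R\}/\{\pm1\}.
\]
Write $g\pre g'$ when $g^{-1}g'\in\Hur$, and let $\Delta=15$. For
$p\in\{3,5\}$ let $\Lat_p$ be the set of $\Z_p$-lattices in $\Q_p^2$,
ordered by reverse inclusion. Its homothety classes are the vertices of
the Bruhat--Tits tree.
\end{defn}

\begin{prop}[Product decomposition]\label{prop:quaternion}
The map $g\mapsto(g\Z_3^2,g\Z_5^2)$ is a $G$-equivariant order
isomorphism $G\to\Lat_3\times\Lat_5$. The order $\pre$ and the element
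$\Delta$ form a Garside structure on $G$ with $48$ simple elements.
\end{prop}
\begin{proof}
A pair $(\Lambda_3,\Lambda_5)$ determines the right $\Hur$-module
\[
I=\{u\in R\mid u\Z_p^2\subseteq\Lambda_p\text{ for }p=3,5\}.
\]
By the local-global principle for lattices, this is an
inclusion-preserving bijection between such pairs and the finitely
generated right $\Hur$-submodules $I\subseteq R$ with $I[1/15]=R$. Each
such module is $g\Hur$ for some $g\in R^\times$, unique up to right
multiplication by $\Hur^\times$, and exactly one pair $\pm g$ of
generators is congruent to $1$ modulo $2$. Since $g\pre g'$ means
$g'\Hur\subseteq g\Hur$, the first claim follows.

In particular $\pre$ is a left-invariant lattice order, with meets given
by sums of lattices. The element $\Delta$ is central and scales $\Lat_p$
by $p$. The simple elements therefore correspond to pairs of subspaces of
$\mathbb{F}_3^2$ and $\mathbb{F}_5^2$, and there are $6\cdot8$ of them.
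A chain from $1$ to a positive element has length bounded in terms of the
indices of the two sublattices. In a maximal chain each step passes to a
sublattice of index $p$ in one coordinate, and such a step is simple.
Every element becomes positive after multiplication by a power of
$\Delta$, so the simple elements generate $G$.
\end{proof}
\noindent
We can now take an element that translates a line in one factor and has
a fixed point in the other.

\begin{proof}[Proof of Theorem~\ref{inthm:false}]
Let $x=1+2\mathbf{i}\in G$, a quaternion of norm $5$. Since $-1$ is a
square in $\Z_5$, there is a basis $e_1,e_2$ of $\Z_5^2$ consisting of
eigenvectors of $x$, with eigenvalues of valuation $0$ and $1$
respectively. The lattices $E_i=\Z_5e_1+5^i\Z_5e_2$ satisfy
\[
xE_i=E_{i+1},\qquad 5E_i\subsetneq E_{i+1}\subsetneq E_i,\qquad
E_{i+2}+5E_i=E_{i+1}.
\]
Hence for every $\Lambda\in\Lat_3$ the sequence $(\Lambda,E_i)_{i\in\Z}$
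is a normal line in $G$. If $x^m\Lambda=\Lambda$, then $x^m$ translates
this line with shift $(m,0)$. Taking $\Lambda=\Z_3^2$ shows that $x$ is
rigid.

Since $-1$ is not a square modulo $3$, the lattice $\Z_3^2$ has a basis
of the form $f,\mathbf{i}f$. For $r\ge0$ let $\Lambda_r$ be the lattice
with basis $f,3^r\mathbf{i}f$, and let $w_r\in G$ correspond to
$(\Lambda_r,E_0)$. Write $x^m=a+b\mathbf{i}$ and let $v$ be the $3$-adic
valuation of $b$. In the given basis of $\Lambda_r$ the matrix of $x^m$
is
\[
\begin{pmatrix} a&-3^rb\\ 3^{-r}b&a\end{pmatrix},
\]
and its determinant is a $3$-adic unit. So for $0\le r\le v$ we have
$x^m\Lambda_r=\Lambda_r$, and $w_r^{-1}x^mw_r$ is rigid by
Lemma~\ref{lem:axes}. Up to sign and conjugation in $\GL_2(\Z_3)$, this
element is the displayed matrix. The largest power of $3$ modulo which it
is scalar is therefore $3^{v-r}$. Thus these $v+1$ rigid conjugates of
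$x^m$ are distinct.

For $m=4$ we have $x^4=-7-24\mathbf{i}$ and $v=1$. Cubing replaces $b$
with $b(3a^2-b^2)$, and this raises $v$ by exactly one when $3$ divides
$b$, since $3$ then does not divide $a$. Hence $v=h+1$ for
$m=4\cdot3^h$.
\end{proof}

\part{Artin Groups}

In the last example, positivity was an integrality condition and the long
orbits came from the residue characteristic $3$. In this part we show
that positivity in an Artin group is also an integrality condition, but
in residue characteristic zero, and that this keeps the orbits short.

\section{Powers of Matrices}\label{sec:matrices}

Let $F$ be a field of rational functions in one variable over $\Q$. Let
$\Ring=F[[t]]$ and $K=F((t))$. A matrix over $K$ is \emph{integral} if
its entries lie in $\Ring$. For $N\ge1$ put
\[
P(N)=\lcm\{d\ge1\mid\varphi(d)\le N^2\},
\]
where $\varphi$ is Euler's function. The proof of the next lemma uses the
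familiar reduction of a linear recurrence to a non-degenerate one. What
matters for us is that $P(N)$ depends on neither the matrix nor $m$.

\begin{lem}[Integral powers]\label{lem:matrix}
Let $Z\in\GL_N(K)$. If $Z^m$ is integral for some $m\ge1$, then $Z^j$ is
integral for all sufficiently large multiples $j$ of $P(N)$.
\end{lem}
\begin{proof}
The lattice $\Lambda=\sum_{i=0}^{m-1}Z^i\Ring^N$ contains $\Ring^N$ and
satisfies $Z\Lambda\subseteq\Lambda$. Choose $r\ge1$ with
$t^r\Lambda\subseteq\Ring^N$. Then $Z$ acts on the finite-dimensional
$F$-vector space $V=\Lambda/t^r\Lambda$, and a power $Z^j$ is integral if
and only if it maps the subspace $W=\Ring^N/t^r\Lambda$ into itself.

The quotients $t^i\Lambda/t^{i+1}\Lambda$ are all isomorphic as
$Z$-modules, so the eigenvalues of $Z$ on $V$ are roots of a single
polynomial of degree $N$ over $F$. The ratio of two non-zero eigenvalues
thus has degree at most $N^2$ over $F$. A root of unity of order $d$ has
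degree $\varphi(d)$ over $F$. So if such a ratio is a root of unity, then
its order divides $P(N)$. Let $Y$ be the endomorphism $Z^{P(N)}$ of $V$.
We conclude that distinct eigenvalues of $Y$ have distinct $m$-th powers.

Extend scalars to an algebraic closure of $F$ and let $i\ge\dim V$. We
claim that $Y^i$ is a polynomial in $Y^m$. On the generalized eigenspace
of $Y$ for the eigenvalue $0$ we have $Y^i=0$. On the generalized
eigenspace for $\lambda\ne0$, the endomorphism $X=\lambda^{-m}Y^m-1$ is
nilpotent and
\[
Y=\lambda\sum_{k\ge0}\binom{1/m}{k}X^k,
\]
because in characteristic zero a unipotent endomorphism has only one
unipotent $m$-th root. So the claim holds on each generalized eigenspace.
The minimal polynomials of $Y^m$ on these spaces are pairwise coprime,
and the claim follows from the Chinese remainder theorem.

Since $Z^m$ maps $W$ into itself, so does $Y^m$, and hence so does $Y^i$.
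\end{proof}

\section{Detecting Positivity}\label{sec:positivity}

This section records known properties of the Lawrence--Krammer--Bigelow
representations in the form that we need.

\begin{defn}[Detecting positivity]
Let $G$ be a Garside group. A representation $\rho\colon G\to\GL_N(K)$
\emph{detects positivity} if $G^+$ is exactly the set of elements $g$ for
which $\rho(g)$ is integral.
\end{defn}

\begin{prop}[Dual structure]\label{prop:dual}
The dual structure on $\braid_n$ has a representation of dimension
$\binom n2$ that detects positivity.
\end{prop}
\begin{proof}
The Lawrence--Krammer--Bigelow matrices have size $\binom n2$, and their
entries are integer Laurent polynomials in two variables. Ito and Wiest
\cite{itowiest15} prove that the least exponent of the variable $q$ in
the matrix of a braid is twice its infimum in the dual structure. Let $q$
be the power series variable and let the other variable generate $F$.
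\end{proof}
\noindent
For the classical structure the two variables exchange roles.

\begin{defn}[Simply laced representations]\label{def:lk}
Let $G$ be a simply laced Artin group of spherical type, with simple
roots $\alpha_s$ normalized by $\langle\alpha_s,\alpha_s\rangle=2$. Let
$F=\Q(q)$ and consider the $K$-vector space with a basis $(e_\beta)$
indexed by the positive roots. Define
\[
\psi_s(e_\beta)=
\begin{cases}
0&\text{if }\beta=\alpha_s,\\
e_\beta&\text{if }\langle\alpha_s,\beta\rangle=0,\\
q\,e_{\beta-\alpha_s}&\text{if }\langle\alpha_s,\beta\rangle=1,\\
(1-q)\,e_\beta+e_{\beta+\alpha_s}&\text{if }\langle\alpha_s,\beta\rangle=-1.
\end{cases}
\]
There are elements $T(s,\beta)\in\Q[q^{\pm1}]$ for which
\[
\rho(\sigma_s)e_\beta=\psi_s(e_\beta)+t\,T(s,\beta)\,e_{\alpha_s}
\]
defines a representation of $G$. This is due to Krammer \cite{krammer02}
in type $A$ and to Cohen and Wales \cite{cohenwales02} and Digne
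\cite{digne03} in general. We follow the normalization of Paris
\cite{paris02}. For $g\in G^+$ the matrix $\rho(g)$ is integral, and we
write $\psi(g)$ for its reduction modulo $t$.
\end{defn}
\noindent
The following lemma underlies the faithfulness of $\rho$. We include
H\'ee's short proof \cite{hee09}.

\begin{lem}[Vanishing rows]\label{lem:rows}
For $g\in G^+$, the row of $\psi(g)$ indexed by $\alpha_s$ is zero if and
only if $\sigma_s\pre g$.
\end{lem}
\begin{proof}
This row of $\psi_s$ is zero, which gives one implication. For the other,
set $q=1/2$, so that all of the matrices have non-negative entries, and
induct on the word length of $g$. The case $g=1$ is clear. Suppose that
$\sigma_s\not\pre g$ and write $g=\sigma_rg'$ with $g'$ positive and
$r\ne s$.

If $\sigma_s\not\pre g'$, then row $\alpha_s$ of $\psi(g')$ is non-zero.
The $(\alpha_s,\alpha_s)$-entry of $\psi_r$ is $1$ or $1-q$, so row
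$\alpha_s$ of $\psi(g)$ is non-zero as well. Otherwise
$g=\sigma_r\sigma_sg''$ with $g''$ positive. Since $\sigma_s\not\pre g$,
the two generators do not commute, and the braid relation shows that
$\sigma_r\not\pre g''$. So row $\alpha_r$ of $\psi(g'')$ is non-zero.
The $(\alpha_s,\alpha_r)$-entry of $\psi_r\psi_s$ is $q$, and again row
$\alpha_s$ of $\psi(g)$ is non-zero.
\end{proof}

\begin{prop}[Classical structure]\label{prop:classical}
The classical structure on an Artin group of spherical type has a
representation that detects positivity.
\end{prop}
\begin{proof}
Write an element $g$ as $a^{-1}b$ with $a$ and $b$ positive and
$a\wedge b=1$. Assume first that $G$ is simply laced and that $\rho(g)$
is integral. If $a\ne1$, choose $s$ with $\sigma_s\pre a$. Reducing
$\rho(b)=\rho(a)\rho(g)$ modulo $t$ shows that row $\alpha_s$ of
$\psi(b)$ is zero. By Lemma~\ref{lem:rows} we get $\sigma_s\pre b$, a
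contradiction. Thus $g=b$ is positive.

In general, $G^+$ admits an injective homomorphism $\iota$ that preserves
joins into the positive monoid of a simply laced Artin group of spherical
type \cite{crisp99,godelle02}. It extends to the groups. If $\iota(g)$ is
positive, then $\iota(a\vee b)=\iota(a)\vee\iota(b)=\iota(b)$, so
$a\pre b$ and $g$ is positive. Hence $\rho\circ\iota$ detects positivity.
\end{proof}

\section{The Uniform Exponent}\label{sec:exponent}

It remains to pass from positivity to rigidity. The point is that by
\eqref{eq:meet} a vertex of a normal line is the meet of two distant
elements, so that inequalities between high powers suffice to locate it.

\begin{thm}[Uniform exponent]\label{thm:exponent}
Let $G$ be a Garside group with a representation of dimension $N$ that
detects positivity. Let $\Delta^e$ be central, with $e\ge1$, and put
$Q=e\,P(N)$. If $y$ is conjugate to a rigid element and some positive
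power of $y$ is rigid, then $y^Q$ is rigid.
\end{thm}
\begin{proof}
Let $y$ be conjugate to the rigid element $x$, and let $y^m$ be rigid.
Put $P=P(N)$, $z=y^e\Delta^{-e\inf(x)}$ and $L=e(\sup(x)-\inf(x))$. Then
$\Delta^L$ is central and, by Lemma~\ref{lem:powers}, the element $z^m$
is rigid with infimum $0$ and length $mL$. It is enough to show that
$z^P$ is rigid.

The $m$-th powers of both $z$ and $z^{-1}\Delta^L$ are positive. Applying
Lemma~\ref{lem:matrix} to the matrices of these two elements gives an
integer $j_0\ge1$ such that
\begin{equation}\label{eq:bounds}
1\pre z^j\pre\Delta^{jL}\qquad\text{for all multiples $j\ge j_0$ of $P$.}
\end{equation}
Let $(g_i)$ be the axis of $z^m$, with steps $s_i$. We claim that
$z^j=g_{jL}$ for every such $j$.

Choose a multiple $M$ of $mP$ with $M\ge2j$, so that \eqref{eq:bounds}
holds for both $j$ and $M-j$. Since $g_{\pm ML}=z^{\pm M}$,
equation~\eqref{eq:meet} gives
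\[
g_{jL}=z^M\wedge\Delta^{jL}\qquad\text{and}\qquad
1=z^M\wedge z^{-M}\Delta^{ML}.
\]
By \eqref{eq:bounds} we have $z^j\pre z^M$ and $z^j\pre\Delta^{jL}$, so
$z^j\pre g_{jL}$. For the reverse inequality, multiply the second
identity on the left by $z^j$ to obtain
\[
z^j=z^{M+j}\wedge z^{j-M}\Delta^{ML}.
\]
Now $g_{jL}\pre z^M\pre z^{M+j}$ because $1\pre z^j$. Likewise
$g_{jL}\pre\Delta^{jL}\pre z^{j-M}\Delta^{ML}$ because
$z^{M-j}\pre\Delta^{(M-j)L}$. Hence $g_{jL}\pre z^j$, which proves the
claim.

Using the claim for $j$ and for $2j$, we see that $s_1\cdots s_{jL}$ and
$s_{jL+1}\cdots s_{2jL}$ are both normal forms of $z^j$. So
$s_{jL+1}=s_1$, the pair $(s_{jL},s_1)$ is left-weighted, and $z^j$ is
rigid. The same holds for $z^{j+P}$, and
Lemma~\ref{lem:powers}\eqref{item:gcd} shows that $z^P$ is rigid.
\end{proof}
\noindent
The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{inthm:uniform}]
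By Propositions~\ref{prop:dual} and~\ref{prop:classical}, we may take $Q$
as in Theorem~\ref{thm:exponent}. The map $\SC(x^d)\to\SC(x^m)$ is
injective by Lemma~\ref{lem:powers}\eqref{item:inj}. An element of
$\SC(x^m)$ has the form $y^m$ with $y$ conjugate to $x$. Then $y^Q$ is
rigid by Theorem~\ref{thm:exponent}, and $y^d$ is rigid by
Lemma~\ref{lem:powers}\eqref{item:gcd}. Thus $y^m$ is the image of
$y^d\in\SC(x^d)$.
\end{proof}
\noindent
For $\braid_n$ this gives $Q=2P(\binom n2)$ in the classical structure
and $Q=nP(\binom n2)$ in the dual structure. We also obtain a test for
having a rigid power that involves no conjugation.

\begin{cor}[Rigid powers]\label{cor:test}
For $G$ as in Theorem~\ref{inthm:uniform} there is an integer $Q'\ge1$
such that an element $y\in G$ has a rigid positive power if and only if
$y^{Q'}$ is rigid.
\end{cor}
\begin{proof}
Let $h$ be the length of a longest chain from $1$ to $\Delta$. Birman,
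Gebhardt and Gonz\'alez-Meneses \cite{bggm07} show that if some positive
power of $y$ is conjugate to a rigid element, then so is $y^k$ for some
$1\le k\le h^3$. Apply Theorem~\ref{thm:exponent} to $y^k$ and take
$Q'=Q\cdot(h^3)!$.
\end{proof}

\begin{rem}[Open questions]
Our proof does not cover the dual structures on spherical Artin groups
other than the braid groups. By Theorem~\ref{thm:exponent} it would be
enough to find representations that detect their positive monoids. The
upper bound $Q$ is also far larger than the periods in
Theorem~\ref{inthm:periods}, and we do not know the true growth rate of
the largest period in $\braid_n$.
\end{rem}

\end{document}
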